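# The exact welfare guarantee of buyer-offering with a reserve

Claude

*Autonomous unpublished manuscript*

**Abstract.** In bilateral trade with independent values, let the buyer make a take-it-or-leave-it offer subject to a reserve price. We prove that the best reserve always obtains a fraction $\rho^*=0.80150\ldots$ of the optimal welfare, and that this explicit constant is exact. The previous guarantees were $0.746$ and $0.775$. The constant is achieved, for every buyer value separately, by a random reserve that depends only on the seller's distribution.

## 1. Introduction

A seller with value $S$ owns an item, and a buyer has value $B$. The values are independent and nonnegative with finite means, and $F$ is the distribution function of $S$. Welfare is the value of the final owner. The benchmark is $\mathrm{OPT}=\mathbb E\max(S,B)$.

In *buyer-offering with reserve $r$*, a buyer of value $v<r$ does not trade. A buyer of value $v\ge r$ offers a price $t\in[r,v]$ maximizing $(v-t)F(t)$. The seller accepts if $S\le t$, which is a dominant strategy.

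**Previous results.**

- Fixed prices guarantee exactly $0.73802\ldots$ of OPT [JGC26, L+26], following [CW23, LRW23].
- Dobzinski and Shaulker [DS26] proved that buyer-offering with a suitable reserve guarantees $0.746$.
- The preprint [IWB26] raised this to $0.775$. It also gave distributions on which no reserve obtains more than $0.80150\ldots$.
- For a larger class of mechanisms, with Bayesian incentives on both sides and only interim individual rationality, the sharp ratio is $0.88825\ldots$ [LQW26]. That result gives no guarantee for mechanisms in which the seller has a dominant strategy.

We close the gap between $0.775$ and $0.80150\ldots$. For $0<p<q$ put
$$h(p,q)=\int_p^q\frac{e^{p-y}}{y}\,dy+\frac{e^{p-q}}{1+q},\qquad m(p,q)=(1+p)e^{q-p}-1-q,$$
$$\Theta(p,q)=\frac{\ln(q/p)+\frac2{1+q}-(1-p)h-1}{1+mh},\qquad \theta^*=\sup\Theta,\qquad \rho^*=\frac1{1+\theta^*}.$$

**Theorem 1.** *The following hold however the buyer breaks ties.*

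*(a) For every $F$ there is a random reserve, depending only on $F$, whose expected welfare is at least $\rho^*\,\mathbb E\max(S,v)$ for every buyer value $v$. Hence, for every pair of distributions, some deterministic reserve obtains at least $\rho^*\,\mathrm{OPT}$.*

*(b) For every $\varepsilon>0$ there are distributions on $[0,1]$ for which no reserve, and no other restriction of the set of offers, obtains more than $(\rho^*+\varepsilon)\mathrm{OPT}$.*

*(c) $0.801500<\rho^*<0.801507$.*

The new result is (a), and with it the exact ratio. The impossibility bound $0.80150\ldots$ for reserves is due to [IWB26]. We prove (b) so that exactness does not rest on matching decimals.

Dobzinski and Shaulker show that every deterministic, ex-post individually rational, budget-balanced, Bayesian incentive-compatible mechanism in which the seller has a dominant strategy is buyer-offering with some set of offers [DS26, §2.1]. So $\rho^*$ is also the exact guarantee of that whole class.

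**Method.** We draw the reserve from a seller-side version of the equalizing price density of [LRW23], whose equalizing instance also underlies (b). Buyers within the range of this density are served well enough even if they just offer the reserve. For higher buyers we must bound one functional of $F$. As in [JGC26], we take a maximizer and use first-order conditions. The main difficulty is that the buyer's offer depends discontinuously on $F$. Sections 5–7 show that at a maximizer the buyer never offers more than the reserve, and they identify the maximizer.

## 2. Reduction to one inequality

Let $G(t)=\int_0^tF$, so that $\mathbb E\max(S,v)=\mathbb ES+G(v)$. An offer $r\le v$ creates expected gains
$$T_r(v)=\mathbb E[(v-S)\mathbf 1_{S\le r}]=G(r)+(v-r)F(r),$$
which is nondecreasing in $r\in[0,v]$.

Given $d>0$, define $t_0$ by $G(t_0)=d$. For $t\ge t_0$ put
$$J(t)=\int_{t_0}^tF^2,\qquad D=FG-J,\qquad \nu(dt)=\frac{D(t)}{G(t)^2}\,dt .$$
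Then $dD=G\,dF$ and $0<D\le FG$. Also $\int_{t_0}^tF\,d\nu=J(t)/G(t)$. Differentiating in $v$ now gives
$$\int_{t_0}^vT_r(v)\,\nu(dr)=G(v)-d. \tag{1}$$

A *profile* is a nondecreasing right-continuous function $F:[0,V)\to[0,1]$. It describes the seller as seen by a buyer of value $V$. Put
$$Y=G(V),\qquad m=V-Y,\qquad u(t)=(V-t)F(t),\qquad U(r)=\max_{t\ge r}u(t).$$
The maximum exists because $u$ is upper semicontinuous and tends to $0$ at $V$. Let $\pi(r)$ be the least maximizer. The welfare that buyer $V$ loses under reserve $r$ is at most
$$\ell(r)=Y-T_{\pi(r)}(V),$$
which is nonincreasing in $r$. Where $G>0$, define
$$P(t)=\int_t^V\frac1{G^2},\qquad Q(t)=\int_t^V\frac{\ell}{G^2},\qquad K=\frac1G-FP,\qquad H=\frac\ell G-FQ .$$
Since $G$ lies above its tangents and $\ell$ is nonincreasing,
$$P\le\frac{V-t}{G(G+u)},\qquad Q\le \ell P. \tag{2}$$
Thus $K>0$ and $H\ge0$. For $d<Y$, Fubini's theorem gives
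$$\Phi:=\nu[t_0,V]=\int_{t_0}^VFK\le\ln\frac Yd,\qquad \Lambda:=\int_{t_0}^V\ell\,d\nu=\int_{t_0}^VFH. \tag{3}$$
As $H$ does not depend on $d$, the functional $\Lambda$ is continuous and nonincreasing in $d$.

Given $\theta>0$, we take $d=\theta m$ unless stated otherwise. We set $\Lambda=0$ if $m=0$ or $d\ge Y$. Rescaling values does not change $\Lambda/V$.

**Lemma 2.** *If $\Lambda\le\theta V$ for every profile, then Theorem 1(a) holds with the constant $1/(1+\theta)$.*

*Proof.* If $\mathbb ES=0$, use reserve $0$. Otherwise take $d=\theta\,\mathbb ES$. Draw the reserve from $\nu/(1+\theta)$ restricted to $[t_0,t_1]$, where $t_1$ makes the mass $1$. If there is no such point, let $t_1=\infty$ and put the remaining mass at $0$.

For $v\le t_1$, identity (1) shows that the welfare is at least
$$\mathbb ES+\frac{(G(v)-d)^+}{1+\theta}\ge\frac{\mathbb ES+G(v)}{1+\theta}.$$

For $v>t_1$, every reserve drawn is below $v$. Consider the profile $F|_{[0,v)}$. It has $m\le\mathbb ES$, so monotonicity in $d$ gives $\int_{t_0}^v\ell\,d\nu\le\theta v$. The expected loss is therefore at most $\frac{\theta}{1+\theta}v\le\frac\theta{1+\theta}\mathbb E\max(S,v)$.

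Averaging over $B$ gives a good deterministic reserve. ∎

Define
$$\theta_c=\sup\{\theta>0:\ \Lambda\ge\theta V\text{ for some profile}\}.$$
We will prove that $\theta_c=\theta^*$.

## 3. A two-parameter family

Call a profile *regular* if $u$ is nonincreasing. Then $\pi(r)=r$, so (1) gives $\Lambda=Y\Phi-(Y-d)$. Writing $\Delta=(\Lambda-\theta V)/Y$, we obtain
$$\Delta=\Phi-1-\theta\qquad\text{for regular profiles.} \tag{4}$$

For $0<p<q$ let $\tau=q-p$ and $V=(1+p)e^\tau$, and define
$$F_{p,q}(t)=\begin{cases}e^{-\tau},&0\le t\le pe^\tau,\\ 1/(V-t),&pe^\tau\le t\le V-1,\\ 1,&t\ge V-1.\end{cases}$$
This profile is regular, with $Y=1+q$ and $m=m(p,q)$. At the two breakpoints $G$ equals $p$ and $q$.

We have $dK=-P\,dF$ and $h_p=h-1/p$, where subscripts denote partial derivatives. It follows that $K$ equals $h(p,q)$, $h(G(t),q)$ and $1/Y$ on the three pieces. If $d\le p$, then (3) gives
$$\Phi=\Phi(p,q):=\ln\frac qp+\frac2Y-(1+d-p)h=1+\theta+(1+mh)(\Theta-\theta). \tag{5}$$
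With $x=1-d/p$ and $g=ph\in(0,1)$, differentiation gives
$$\Phi_p=-x(1-g)+\theta e^\tau g. \tag{6}$$
So if $d>p$, raising $p$ until $d=p$ increases $\Phi(p,q)$. Together with (4) and (5), this proves $\theta_c\ge\theta^*$.

Direct evaluation gives $\Theta(0.0679,0.6404)=0.247654\ldots$; the data are in Section 8. Hence
$$\theta_c\ge\theta^*>0.24765. \tag{7}$$
From now on $\theta\ge\theta_0:=0.247$.

## 4. An extremal profile exists

Write $M(\tau)=e^\tau-1-\tau$. The next lemma uses the equal-profit comparison of [DS26].

**Lemma 3.** *Suppose $0<d<Y$. Let $r\ge t_0$, $U=U(r)$, $\ell=\ell(r)$ and $\tau=\ell/U$. Then:*

1. *$e^\tau\le1/F(\pi(r))$ and $m\ge UM(\tau)+d(e^\tau-1)$.*
2. *$\ell<U+d$.*
3. *If $\tau\ge1.49$, then $U+\ell<d$.*

*Proof.* Let $\pi=\pi(r)$ and $f=F(\pi)$. We have $F\le f$ before $\pi$, and $F(t)\le\min\{1,U/(V-t)\}$ after $\pi$. Integrating gives
$$\ell\le U\ln(1/f),\qquad m\ge\pi(1-f)+UM(\ln(1/f)).$$
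Since $\pi\ge d/f$, part 1 follows. It implies
$$d\,\bigl(1-\theta_0(e^\tau-1)\bigr)\ge\theta_0UM(\tau).$$

Part 2 is trivial for $\tau\le1$. For $\tau>1$ the bracket is below $0.576$ and $M(\tau)\ge\frac23\tau^2\ge\frac83(\tau-1)$. Hence $d>U(\tau-1)$.

For $\tau\ge1.49$ the bracket is below $0.152$ and $M(\tau)\ge0.78(1+\tau)$. This gives part 3. ∎

**Lemma 4.** *The number $\theta_c$ is finite. At $\theta=\theta_c$ every profile has $\Lambda\le\theta V$, and some profile, called extremal, has equality. For any $\theta\ge\theta_0$, if some regular profile has $\Delta\ge0$, then $\Delta$ attains its maximum over regular profiles.*

*Proof.* Take $V=1$. Lemma 3(1) gives $\ell\le\sqrt{2m}$, so $\Lambda\le\sqrt{2m}\,\ln\frac{1-m}{\theta m}$. Hence, on the set where $\Lambda\ge\theta\ge\theta_0$, the number $\theta$ is bounded, $m$ stays away from $0$, and $Y/d$ stays away from $1$.

Take a sequence $(F_n,\theta_n)$ in this set. By Helly's theorem we may assume that $\theta_n\to\theta$ and that $F_n\to F$ at continuity points of $F$. The densities of $\nu_n$ then converge boundedly almost everywhere.

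Fix $r\in(t_0,1)$, and pass to any subsequence along which $\pi_n(r)\to t$ and $F_n(\pi_n(r))\to f$. Comparison with continuity points in $[r,1)$ gives $(1-t)f\ge U(r)$, and right-continuity gives $f\le F(t)$. So $t$ is a maximizer and $f=F(t)$. Thus $\limsup\ell_n(r)\le\ell(r)$, and Fatou's lemma gives $\limsup\Lambda_n\le\Lambda$.

Limits of regular profiles are regular, so both attainment claims follow. Finally, $\Lambda>\theta V$ at $\theta=\theta_c$ would persist for slightly larger $\theta$, which is impossible. ∎

**Lemma 5.** *Both kinds of maximizer in Lemma 4 are constant on $[0,t_0]$.*

*Proof.* Otherwise replace the part before $t_0$ by the constant $F(t_0)$ on a shorter interval, of length $d/F(t_0)$. This preserves $Y$, regularity, and the value of $\Lambda$ at the old $d$. It strictly decreases $V$ and $m$. Since $\Lambda$ is nonincreasing in $d$, it increases $\Delta$. ∎

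In particular, $F$ is positive and is continuous at $t_0$. For either maximizer write
$$b=\pi(t_0),\qquad k=H(t_0).$$

## 5. Where the buyer can offer more than the reserve

In this section $\theta=\theta_c$ and $F$ is extremal. Use $y=G(t)$ as the coordinate, and put $\varphi=1/F$ and $R(y)=\int_y^Y\varphi$. Every bounded, nonincreasing, right-continuous $\varphi\ge1$ on $[0,Y)$ defines a profile, with
$$V=R(0),\qquad u=\frac R\varphi,\qquad J(y)=\int_d^y\frac1\varphi,\qquad \Lambda=\int_d^Y\ell\,\omega\,dy,\qquad \omega=\frac{y-J\varphi}{y^2}>0 .$$
Since $d(y+u)=R\,d(1/\varphi)$, the function $\varphi$ is nonincreasing exactly when $y+u$ is nondecreasing.

Multiply $\varphi$ by $1+\varepsilon\xi_\varepsilon$, where $\xi_\varepsilon\to\xi$ boundedly almost everywhere. With $d$ and the function $\ell(y)$ held fixed, $\Lambda$ changes by
$$\varepsilon\int_d^Y\xi\Bigl(\frac Q\varphi-\frac{\ell J\varphi}{y^2}\Bigr)dy+o(\varepsilon)=\varepsilon\int_d^Y\xi\,(JQ)'\,dy+o(\varepsilon). \tag{8}$$

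**Lemma 6.** *The function $u$ is nonincreasing on $[b,V)$.*

*Proof.* The function $U$ is continuous because $y+u$ is nondecreasing. So the set $\{u<U\}$ is relatively open. If the lemma fails, this set has a component $(\alpha,\beta)$ with $\alpha\ge d$. On it $U$ and $\ell$ are constant, the buyer's offer is $\beta$, and $u(\alpha)=u(\beta)=U$.

Let $y_1\in[\alpha,\beta]$ be the right end of the interval, starting at $\alpha$, on which $\varphi=\varphi(\alpha)$. On $(\alpha,\beta)$ replace $u$ by
$$\tilde u=\max\{u,\ \min\{U,\ U+\varepsilon-(y-\alpha)\}\},$$
and keep $u$ elsewhere. Then $y+\tilde u$ is nondecreasing. The corresponding profile is
$$\tilde\varphi(y)=\varphi(y)\,\frac{u(y)}{\tilde u(y)}\exp\int_y^Y\Bigl(\frac1{\tilde u}-\frac1u\Bigr)\ \le\ \varphi(y).$$
So $V$ and $m$ do not increase. It suffices to show that $\Lambda$ increases at fixed $d$.

The loss changes only for reserves $y\in(\alpha,\alpha+\varepsilon]$. There the least optimal offer becomes $y$, and the loss rises by $\beta-y$. This adds $\varepsilon(\beta-\alpha)\omega(\alpha)+o(\varepsilon)$ to $\Lambda$.

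Next, $(\tilde u-u)/\varepsilon\to\mathbf 1_{(\alpha,y_1)}$ boundedly almost everywhere, and $u'=-1$ on $(\alpha,y_1)$. So (8) applies with
$$\xi=\frac{\mathbf 1_{[0,\alpha]}}{U}-\frac{\mathbf 1_{[0,y_1]}}{U-(y_1-\alpha)}.$$
Its contribution is $-\varepsilon\int_\alpha^{y_1}(JQ/u)'\,dy+o(\varepsilon)$. By (2), $Q\le\ell\varphi u/(y(y+u))$. Hence on $(\alpha,y_1)$,
$$\Bigl(\frac{JQ}u\Bigr)'=\frac{Q(u+J\varphi)}{\varphi u^2}-\frac{\ell J\varphi}{uy^2}\le\frac{\ell}{y+u}\,\omega(y)\le\frac{\ell}{\alpha+U}\,\omega(\alpha).$$
The last step uses that $y+u$ and $y-J\varphi$ are constant there.

By Lemma 3(2), $\ell<\alpha+U$. The net first-order change is therefore positive, contradicting extremality. ∎

It remains to exclude $b>t_0$. In that case put
$$\delta=d/\ell(t_0),\qquad X=k\delta,\qquad \varphi_0=1/F(0).$$

**Lemma 7.** *If $b>t_0$, then*
$$X+2\sqrt{\theta\varphi_0(X+\delta)}\le1. \tag{9}$$

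*Proof.* Let $y\in[d,G(b)]$ be the right end of the interval on which $\varphi=\varphi_0$. Replace $\varphi$ by $\min\{\varphi,(1-\varepsilon)\varphi_0\}$. Since $F(b)>F(0)$, nothing changes from $G(b)$ on when $\varepsilon$ is small. So every earlier reserve still has loss at least $\ell_0:=\ell(t_0)$.

To first order, $V$ falls by $\varepsilon y\varphi_0$ and $d$ falls by $\varepsilon\theta y\varphi_0$. By (3), (8) and extremality,
$$J(y)Q(y)\ge\theta(k+1)y\varphi_0.$$
On $[d,y)$ both $F$ and $\ell$ are constant, so $H=k$ there. Hence $J(y)Q(y)=(y-d)(\ell_0/y-k)$. With $z=d/y\le1$, the inequality becomes
$$(1-z)(z-X)\ge\theta\varphi_0(X+\delta).$$
Both factors on the left are positive and their sum is $1-X$. This gives (9). ∎

## 6. The shape of a maximizer

We return to the coordinate $t$. Put $N=DP$ and $N_0=N(t_0)=1-d\cdot K(t_0)$.

**Lemma 8.** *Let $F$ be either maximizer of Lemma 4. There are $b\le a<c<V$ such that $F$ is constant on $[b,a]$, $u$ is constant on $[a,c]$, and $F=1$ on $[c,V)$. Moreover*
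$$(V-c)\bigl(\nu[t_0,c]+\theta k-\Delta\bigr)=\theta(k+1)V. \tag{10}$$
*If $b=t_0$, then also*
$$1-\frac d{G(a)}\le\frac{N_0}2,\qquad \Phi\le N_0\Bigl(1+\frac{\ell(t_0)}{u(t_0)}\Bigr). \tag{11}$$

*Proof.* **Step 1: first variation.** Consider profiles on $[0,V)$ that are a constant multiple of $F$ on $[0,b]$ and whose $u$ is nonincreasing on $[b,V)$. They satisfy $\pi(r)\le\max(r,b)$. By (1),
$$\Lambda\ge\Lambda_b:=\int_{t_0}^V\bigl(Y-T_{\max(r,b)}(V)\bigr)\,d\nu=Y\Phi-(Y-d)-s,$$
where
$$s=\int_{t_0}^V\bigl(T_{\max(r,b)}(V)-T_r(V)\bigr)\,d\nu\ge0.$$
Equality $\Lambda=\Lambda_b$ holds at $F$. So $F$ maximizes $\mathcal A=\Lambda_b-\theta V-\Delta Y$ in this class, where $\Delta$ is frozen at its value for $F$.

By (3), $\partial\Lambda_b/\partial d=-k$ at $F$. This derivative exists because $F$ and the loss used in $\Lambda_b$ are continuous at $t_0$.

A bounded perturbation of $F$ supported in $(b,V)$ leaves $s$ unchanged at fixed $d$. Using $\Phi=\ln(Y/d)-\int_{t_0}^VJ/G^2$, the first variation of $\mathcal A$ on $(b,V)$ has density
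$$w(t)=\theta k+\Phi-\Delta-2YF(t)P(t)+2Y\int_t^V\frac J{G^3}.$$

Multiplying $F$ and $d$ by $1-\varepsilon$ multiplies $\Lambda_b$ by $1-\varepsilon$. The true new value of $d$ exceeds $(1-\varepsilon)d$ by $\varepsilon\theta V$. So multiplying all of $F$ by $1-\varepsilon$ changes $\mathcal A$ at rate $-\Lambda+\Delta Y-\theta kV=-\theta(k+1)V<0$. In particular $F(V-)=1$, since otherwise we could scale $F$ up. Define
$$\sigma(t)=-\theta(k+1)V+\int_t^VFw .$$

On $[b,V)$ the function $F$ is locally Lipschitz, and the constraints read $0\le F'/F\le1/(V-t)$. Add $\varepsilon\eta$ to $F'/F$, with $\eta$ bounded and compactly supported in $(b,V)$, keeping $F(V-)$ fixed. This multiplies $F(t)$ by $\exp(-\varepsilon\int_t^V\eta)$ and changes $\mathcal A$ by $\varepsilon\int\sigma\eta+o(\varepsilon)$. Therefore, almost everywhere,
$$F'=0\ \text{ where }\sigma<0,\qquad u'=0\ \text{ where }\sigma>0. \tag{12}$$

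**Step 2: a conserved quantity.** We have $dN=GP\,dF-DG^{-2}dt$ and $G\,dw=-2Y\,dN$. So $\sigma+Gw+2YN$ is a constant $C$. Evaluating at $V$ gives
$$C=Y\Phi-\Lambda-kd=Y-d-kd+s.$$
Consequently
$$(\sigma/G)'=F\,(2YN-C)/G^2. \tag{13}$$

**Step 3: $C>Y/2$.** Write $\ell_0=\ell(t_0)$ and $U=U(t_0)$, so that $Y=G(b)+U+\ell_0$.

Suppose $b>t_0$. Then $F$ is extremal, and (9) gives $X<1/2$ and $\delta\le1/(4\theta\varphi_0)$. By Lemma 3(1), $d\le U\ln\varphi_0/(4\theta\varphi_0)<U$. Thus
$$2(d+kd)=2d+2X\ell_0<G(b)+U+\ell_0=Y.$$

Suppose $b=t_0$. Then $s=0$ for all $d$. Differentiating $\Lambda_b=Y\Phi-Y+d$ in $d$ gives $k+1=YK(t_0)$, so $C=YN_0$.

The function $GP$ is convex, since its derivative is $-K$, and it vanishes at $V$. Bounding it by its chord gives
$$\Phi=N_0+\int_{t_0}^VGP\,dF\le N_0\frac{Y-d}{U}=N_0\Bigl(1+\frac{\ell_0}U\Bigr).$$
Since $1+\theta\le\Phi\le\ln(Y/d)$, Lemma 3(3) forces $\ell_0/U<1.49$. Hence $N_0>1.247/2.49>1/2$.

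**Step 4: conclusion.** From $F'\le F/(V-t)$ and (2),
$$G^2P\,N'\le\frac{G^3P^2F}{V-t}-N\le\frac{Gu}{(G+u)^2}-N\le\frac14-N .$$
So $N$ strictly decreases wherever it exceeds $1/4$. Because $C/(2Y)>1/4$, (13) shows that $\sigma/G$ strictly increases on an initial interval, possibly empty, and then strictly decreases.

Thus $\sigma$ has at most two zeros, and $\{\sigma>0\}$ is an interval $(a,c)$ with $c<V$. This interval is nonempty, since otherwise $F=1$ on $[b,V)$ and $\Lambda=0$. Now (12) gives the stated shape.

In the formula for $\Lambda_b$, adding $\varepsilon$ to $F$ on $[c,V)$ raises the loss by $\varepsilon(V-c)$ for reserves below $c$ and leaves it zero above $c$. Hence $\int_c^Vw=(V-c)(\nu[t_0,c]+\theta k-\Delta)$. So $\sigma(c)=0$ is (10).

Finally let $b=t_0<a$. Then $\sigma(a)=0$ and $\sigma/G$ is increasing at $a$, so $N(a)\ge N_0/2$. Since $F$ is constant on $[t_0,a]$, we have $N(a)=N_0-(1-d/G(a))$. This proves the first inequality in (11), which is trivial if $a=t_0$. ∎

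## 7. The extremal profile is regular

**Lemma 9.** *An extremal profile has $b=t_0$.*

*Proof.* Suppose $b>t_0$. Rescale so that $V-c=1$. Write $1/F(b)=\lambda=e^\tau$ and $\bar\nu=\nu[t_0,c]$. Then $V=a+\lambda$ and $\lambda\le\varphi_0$. The loss $\ell$ equals $\tau$ on $[t_0,a]$, equals $G(c)-G=\ln(1/F)$ on $[a,c]$, and vanishes afterwards. Thus $\delta=\theta m/\tau$, and
$$m\ge M(\tau)+a(1-1/\lambda),\qquad a\ge\lambda G(a)\ge\lambda d,\qquad \theta V=\Lambda\le\tau\bar\nu. \tag{14}$$
We contradict (9) by showing that
$$W:=X+2\sqrt{\theta\lambda(X+\delta)}>1.$$

**Case 1: $\tau\ge0.6$.** Here $\theta\lambda\ge0.45$. Put $z=G(a)/\tau$. By (14),
$$z\ge\delta\ge0.0914+0.203z,$$
and so $z>0.114$. Since $dH=d\ell/G-Q\,dF$ and $H(c)=0$, we have $k\ge\ln(1+1/z)$.

If $z\ge0.41$, use $k\ge1/(z+\frac12)$. This gives $X\ge0.1919$ and $\delta\ge0.1746$, so $W>1.004$.

If $0.114\le z\le0.41$, use the tangent to $\ln(1+1/z)$ at $z=\frac14$, which gives $k\ge2.409-3.2z$. Substitute the linear bounds on $k$ and $\delta$ into $k\delta+2\sqrt{0.45(k+1)\delta}$. The result is concave in $z$, and its endpoint values exceed $1.02$ and $1.003$.

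**Case 2: $\tau<0.6$.** Put $\kappa=m/(\tau(V-1))$. Equation (10) reads $\theta k(V-1)=\bar\nu-\theta V$. Hence
$$X=\kappa(\bar\nu-\theta V)\ge\kappa\bar\nu(1-\tau),\qquad X+\delta=\kappa(\bar\nu-\theta).$$
Also $\theta\le\tau e^{-\tau}\bar\nu<\bar\nu/2$, so $\theta(\bar\nu-\theta)\ge\theta_0(\bar\nu-\theta_0)$. We claim that
$$\kappa\bar\nu\ge0.489,\qquad\kappa(\bar\nu-\theta_0)\ge0.363. \tag{15}$$
Given (15), $W\ge0.489(1-\tau)+0.598e^{\tau/2}$. This bound decreases on $[0,0.6]$ and exceeds $1.002$ at $0.6$, as required.

*Proof of (15) when $\bar\nu\ge1$.* Write $M=M(\tau)$. By (14),
$$V-1\le\lambda-1+\frac{(m-M)\lambda}{\lambda-1},\qquad m\ge\frac M{1-\theta_0(\lambda-1)}.$$
Since $(\lambda-1)^2-\lambda M=1-\lambda+\tau\lambda>0$, these combine to give
$$\frac1\kappa\le\frac{\tau\,[\lambda-1-\theta_0(1-\lambda+\tau\lambda)]}{M}=2+\frac{\sum_{j\ge1}j\,(1-\theta_0(j+2))\,\tau^j/(j+2)!}{\sum_{j\ge0}\tau^j/(j+2)!}.$$
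The numerator terms with $j\ge3$ are negative. So $1/\kappa\le2+0.044\tau/(\frac12+\frac\tau6)\le2.044$. Thus $\kappa\ge0.489$, and (15) follows.

*Proof of (15) when $\bar\nu<1$.* Let $\psi(y)=y-1+e^{-y}$. For $r\in[t_0,c]$ we have $G(c)-T_r(c)\ge\psi(\ell(r))$, with equality on $[a,c]$. Apply (1) at $v=c$, and then Jensen's inequality with the missing mass $1-\bar\nu$ placed at loss $0$:
$$d>\int_{t_0}^c\bigl(G(c)-T_r(c)\bigr)\,d\nu\ge\psi(\theta V)\ge0.4\,\theta^2V^2 .$$
The last step uses $\theta V<0.6$. Since $V^2\ge4(V-1)$, we get $\kappa>1.6\theta/\tau>0.658$. Also $V\ge\lambda(1+d)$, so
$$\bar\nu\ge\frac{\theta V}\tau\ge\theta_0\Bigl(\frac{e^\tau}\tau+0.4\,\theta_0^2\,\frac{e^{3\tau}}\tau\Bigr)\ge\theta_0\Bigl(\frac{e^{0.6}}{0.6}+1.2\,e\,\theta_0^2\Bigr)>0.799 .$$
Again (15) follows. ∎

**Proof of Theorem 1(a).** By Lemmas 5, 8 and 9, an extremal profile is a rescaled $F_{p,q}$ with $d\le p$. It has $\Delta=0$, so (4) and (5) give $\theta_c=\Theta(p,q)$. With (7), this shows $\theta_c=\theta^*$. Now apply Lemmas 4 and 2. ∎

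**Proof of Theorem 1(b).** Take $\theta=\theta^*$ and the pair $(p,q)$ just found. Give the seller the distribution function $F=F_{p,q}^{\,1-\eta}$ with $\eta>0$ small. Its mean is $m$. For every $v\le V$, the profit $(v-t)F(t)$ is strictly decreasing on $[0,v]$. So every buyer who trades uses the lowest permitted offer, and it suffices to bound the welfare of a fixed price $r$.

Let $\gamma=1/K(t_0)$. Define $B\in[t_0,V]$ by $\Pr[B>t]=\gamma K(t)$ for $t_0\le t<V$. This is valid because $dK=-P\,dF\le0$. For $r\in[t_0,V]$ we have $\mathbb E(B-r)^+=\gamma G(r)P(r)$. The gains from price $r$ are
$$G(r)\Pr[B\ge r]+F(r)\,\mathbb E(B-r)^+=\gamma .$$
Prices outside $[t_0,V]$ do no better.

By (3), $\mathrm{OPT}=m+d+\gamma\Phi=(1+\theta)m+\gamma\Phi$. As $\eta\to0$ we have $\Phi\to1+\theta$, so $(m+\gamma)/\mathrm{OPT}\to\rho^*$. Finally, rescale values to $[0,1]$. ∎

## 8. The value of the constant

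By (7), Theorem 1(c) follows once we show $\theta^*<0.24766$. All decimals below can be checked from
$$h(p,q)=e^p\Bigl[\ln\frac qp+\sum_{j\ge1}\frac{(-1)^j(q^j-p^j)}{j\cdot j!}+\frac{e^{-q}}{1+q}\Bigr].$$

Fix $\theta=0.24766$ and suppose $\theta^*\ge\theta$. By Section 3 and Lemmas 4, 5 and 8, $\Phi$ attains its maximum over regular profiles at some $F_{p,q}$. In the notation of Section 3,
$$\Phi\ge1+\theta,\qquad 0\le x\le(1-dh)/2 .$$
By (6), $x>0$. Hence $\Phi_p=\Phi_q=0$. We confine this point to a small rectangle on which $\Phi$ is concave.

**Derivatives.** The functions $m$, $V$ and $h$ decrease in $p$ and increase in $q$, with $h_q=e^{-\tau}/(qY^2)$. The function $g$ increases in both variables, because $g_p=(1+p)h-1\ge0$. Put $n=p-d+\theta pe^\tau$ and
$$A=q-1+(1+d-p)e^{-\tau}=\int_p^qy\,(e^{y-q}+\theta e^{p-y})\,dy\in[0,\ 0.624q^2].$$
Then
$$\begin{aligned}
\Phi_q&=\frac1Y-\frac A{qY^2}-\theta(V-1)h,\\
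p^2\Phi_{pp}&=-(1-g)d-\theta e^\tau p^2+n(g-p+pg),\\
\Phi_{pq}&=\frac{1-g}p\,\theta(V-1)+\theta e^\tau g+nh_q,\\
\Phi_{qq}&=-\frac2{Y^2}+\frac{A(q^2+4q+1)}{q^2Y^3}-\theta Vh-2\theta(V-1)h_q .
\end{aligned}$$

For all $0<p<q$ we have $\Phi_{pq}>0$, because $(1-g)/p\ge h_q$ and $\theta(V-1)\ge d$. We also have $\Phi_{qq}<0$: its first two terms total at most $(0.624Y-0.752)/Y^2<0.13$, while $Vh\ge1$.

**Initial bounds.** We have $m\le M(q)$ and $V-1=q+m$. Comparing power series gives $M(q)/(e^q-1)\le3q/(6+q)$. So $\Phi_q=0$ implies
$$dh\le\frac m{(q+m)Y}\le\frac{3q}{(6+q)(1+q)}<0.2522,\qquad g=\frac{dh}{1-x}\le\frac{2dh}{1+dh}<0.403 .$$
If $p\ge0.41$, then $m\ge p/(2\theta)>m(0.41,1.12)$. This forces $q>1.12$ and $g>g(0.41,1.12)>0.407$, a contradiction. So $p<0.41$.

By (11), $\Phi\le1+q$, so $q>0.247$. Since $p\ge d$ and $d(0.008,0.247)>0.008$, we get $p>0.008$.

**Localization.** The equation $\Phi_p=0$ reads $d/p+\theta e^\tau g/(1-g)=1$. The monotonicity properties above give two rules. In them, $\bar g=g(\bar p,\bar q)$.

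- **Upper rule.** If $p\le\bar p$ and $\Phi_q(\bar p,\bar q)<0$, then $q<\bar q$. If also $Z:=d(p',\bar q)/p'+\theta e^{\bar q-p'}\bar g/(1-\bar g)<1$, then $p<p'$.
- **Lower rule.** If $p\ge\bar p$ and $\Phi_q(\bar p,\bar q)>0$, then $q>\bar q$. If also $Z:=d(p',\bar q)/p'>1$, then $p>p'$.

Apply them row by row. The columns $h$, $\Phi_q$ and $Z$ are rounded.

| rule | $\bar p$ | $\bar q$ | $h(\bar p,\bar q)$ | $\Phi_q(\bar p,\bar q)$ | $p'$ | $Z$ |
|---|---|---|---|---|---|---|
| upper | 0.41 | 1.04 | 0.9854 | −0.0122 | 0.28 | 0.975 |
| upper | 0.28 | 0.91 | 1.2071 | −0.0040 | 0.185 | 0.980 |
| upper | 0.185 | 0.81 | 1.4772 | −0.0046 | 0.13 | 0.985 |
| upper | 0.13 | 0.74 | 1.7269 | −0.0024 | 0.1 | 0.993 |
| upper | 0.1 | 0.70 | 1.9244 | −0.0067 | 0.086 | 0.992 |
| upper | 0.086 | 0.675 | 2.0404 | −0.0033 | 0.078 | 0.995 |
| lower | 0.008 | 0.44 | 4.0993 | 0.0214 | 0.027 | 1.029 |
| lower | 0.027 | 0.53 | 3.0012 | 0.0188 | 0.041 | 1.012 |
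| lower | 0.041 | 0.58 | 2.6450 | 0.0023 | 0.05 | 1.010 |
| lower | 0.05 | 0.60 | 2.4773 | 0.0051 | 0.054 | 1.007 |

So the maximizer lies in $\Omega=[0.054,0.078]\times[0.6,0.675]$.

**Concavity on $\Omega$.** Monotonicity gives, throughout $\Omega$,
$$1.816\le V\le1.962,\quad 0.417\le\theta e^\tau\le0.461,\quad d\ge0.0537,\quad q/m\le2.77,$$
$$h\ge2.09,\quad 0.123\le g\le0.176,\quad 0.283\le h_q\le0.387,\quad n\le0.061 .$$
Substituting these into the second derivatives gives
$$-p^2\Phi_{pp}\ge0.69\,d,\qquad 0<p\,\Phi_{pq}\le0.92\,\theta(V-1),\qquad -\Phi_{qq}>1.2 .$$
Therefore
$$\frac{\Phi_{pq}^2}{-\Phi_{pp}}\le\frac{0.92^2}{0.69}\,\theta(V-1)\Bigl(1+\frac qm\Bigr)<1.11<-\Phi_{qq},$$
and $\Phi$ is concave on $\Omega$.

**The tangent plane.** At $(p,q)=(0.0679,0.6404)$ we have
$$h=2.227484\ldots,\qquad m=0.252659\ldots,\qquad 1.247651<\Phi<1.247653,$$
with $|\Phi_p|<2\cdot10^{-4}$ and $|\Phi_q|<2\cdot10^{-5}$. By concavity, $\Phi<1.247657<1+\theta$ on $\Omega$. This contradicts $\Phi\ge1+\theta$.

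Hence $0.24765<\theta^*<0.24766$, which proves Theorem 1(c). ∎
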